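# The monodromy of the isoresidual fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A meromorphic differential on the sphere with a single zero is determined by its residues up to finitely many choices. Gendron and Tahar computed the monodromy group of this finite cover for three poles and conjectured the answer in general. We determine the group for any number of poles of any orders. It always contains a product of alternating groups, but the conjecture needs correction in infinitely many cases. We also classify the connected components of nonresonant isoresidual fibers in every stratum of positive genus, and find the image of the fundamental group of a general fiber in that of the stratum. Applications include the Galois group of the fixed-point multiplier map of polynomials and the generic Galois action on weighted plane trees.

## 1. Introduction

Let $b=(b_1,\dots,b_p)$ be positive integers, with $p\ge3$, and put $a=\sum b_i-2$. The stratum $X=X(b)=\mathcal H(a,-b_1,\dots,-b_p)$ consists of the differentials
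$$\omega=\frac{c\,dz}{\prod_i (z-z_i)^{b_i}}$$
modulo affine changes of $z$. Zeros and poles are labelled throughout. Taking residues gives a map
$$\operatorname{res}:X\to R=R_p=\Big\{\lambda\in\mathbb C^p:\sum\lambda_i=0\Big\}.$$
For a nonempty proper subset $I\subset\{1,\dots,p\}$, put $\lambda_I=\sum_{i\in I}\lambda_i$ and $A_I=\{\lambda_I=0\}$. Let $R^\circ$ be the complement of these resonance hyperplanes. Write $(x)_k=x(x-1)\cdots(x-k+1)$.

### Previous results

Gendron and Tahar [GT2] proved that $\operatorname{res}$ is a covering of degree $N=(a)_{p-2}$ over $R^\circ$. Let $G=G(b)\subset\mathfrak S_N$ be its monodromy group. They computed $G$ for $p=3$. For general $p$ they found the cycle types of generators, a parity constraint, and a cyclic quotient when exactly two poles are simple. They conjectured that for $p\ge4$ the group is as large as these constraints allow.

Chen and Prado [CP] counted all resonant fibers. Chen, Gendron, Prado and Tahar [CGPT] classified the components of generic isoresidual fibers in genus zero with several zeros. Chen, Mullane, Salter and Tahar [CMST] proved that the residual map of every stratum is a locally trivial fibration over each open flat of the arrangement. They raise the question of its monodromy, and record a complete answer only for one zero and $p\le3$.

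### New results

Let $S$ be the set of simple poles and $s=|S|$. Define
$$\kappa=\begin{cases}\gcd\{b_i:i\notin S\}&\text{if } s=2,\\ 2&\text{if } s\ge4\text{ is even and all } b_i\ (i\notin S)\text{ are even},\\ 1&\text{otherwise.}\end{cases}$$
Then $\kappa$ divides $a$. Put $M=N/\kappa$.

The group $\mathfrak S_M\wr C_\kappa=\mathfrak S_M^\kappa\rtimes\langle\tau\rangle$ acts on $\kappa$ blocks of size $M$, where $\tau$ is the cyclic shift of the blocks. Let $E\subset \mathfrak S_M^\kappa$ be the group of tuples whose entries all have the same sign.

**Theorem A.** *Let $p\ge4$ and $b\ne(1,1,1,1)$. As a permutation group, $G$ is as follows.*

1. *If $p\in\{4,5\}$ and $a$ is odd, then $G=\mathfrak S_M\wr C_\kappa$.*
2. *Suppose that $a$ is even and that one of the following holds:*
   - *$p=4$ and some $b_i$ is odd;*
   - *$p=5$ and $\kappa$ is even;*
   - *$p=6$, $\kappa$ is even, and either $s\geq 4$ or some $b_i/\kappa$ with $i\notin S$ is even.*

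   *Then $G=E\rtimes\langle\tau\rangle$, except when $p=4$ and both $\kappa$ and $a/\kappa$ are even. In that case $G=\langle E,t\tau\rangle$, where $t$ is a transposition inside a block.*
3. *In all other cases, and in particular whenever $p\ge7$, we have $G=\mathfrak A_M\wr C_\kappa$.*

For $b=(1,1,1,1)$ the cover has degree two and $G=C_2$. Together with [GT2], this determines all the groups $G(b)$. Nothing like the exotic $\mathfrak S_5\subset\mathfrak S_6$ of [GT2] occurs for $p\geq4$.

When $\kappa=1$ the group is alternating or symmetric, as conjectured. When $\kappa>1$ the conjecture misses two things. One is a quadratic invariant for $s\ge4$, which also appears in [Z] and [CGPT]. The other is the set of constraints on the signs in individual blocks. We also correct one case of [GT2, Corollary 5.5]: for five poles of odd order, $G$ does contain odd permutations.

Now let $\mathcal C$ be a connected component of a stratum $\mathcal H_g(a_1,\dots,a_n,-b_1,\dots,-b_p)$ of genus $g$, with all $a_i\ge1$ and $(g,n)\ne(0,1)$. Put
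$$\mathcal F_\lambda=\mathcal C\cap\operatorname{res}^{-1}(\lambda),\qquad R^\flat=\{\lambda\in R:\lambda_j\ne0\text{ for all }j\in S\}.$$

**Theorem B.** *Let $p\ge3$.*

1. *Let $g\ge1$ and $\lambda\in R^\circ$. If there is a simple pole, and all zeros and all non-simple poles have even order, then $\mathcal F_\lambda$ has exactly two connected components. They are distinguished by a square root of $\prod_{j\in S}\lambda_j$. Otherwise $\mathcal F_\lambda$ is connected.*
2. *For $g\geq 0$, general $\lambda$, and any component $\mathcal F$ of $\mathcal F_\lambda$, the sequence of orbifold fundamental groups*
$$\pi_1(\mathcal F)\to\pi_1(\mathcal C)\to\pi_1(R^\flat)$$
*is exact. In particular, if there are no simple poles, $\pi_1(\mathcal F)$ surjects onto $\pi_1(\mathcal C)$.*

For $p=2$, scaling shows that the nonresonant fibers in $\mathcal C$ are connected. So Theorem B and [CGPT] give the components of nonresonant fibers in all strata. Resonant fibers are not treated here.

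### Two applications

Take $b=(1,\dots,1)$, so that $N=(p-2)!$.

If $\varphi$ is a polynomial of degree $p$ with simple fixed points and multipliers $\mu_i$, then $dz/(z-\varphi(z))$ has residues $1/(1-\mu_i)$. So $\operatorname{res}$ is the fixed-point multiplier map studied in [Su], with the fixed points labelled.

If $\lambda\in R^\circ$ is integral, the points of the fiber are the logarithmic differentials of Belyi functions $\prod(z-z_i)^{\lambda_i}$. Their dessins are the weighted plane trees with labelled vertices of degrees $|\lambda_i|$, coloured by the signs of the $\lambda_i$ (see [PZ]). For even $p$, Zapponi [Z] found a quadratic Galois invariant of such trees, proving a conjecture of Kochetkov.

**Corollary C.** *The monodromy group of the labelled multiplier map in degree $p$ is:*

- *$\mathfrak S_6$ for $p=5$;*
- *$E\rtimes C_2\subset\mathfrak S_{12}\wr C_2$ for $p=6$;*
- *$\mathfrak A_{(p-2)!}$ for odd $p\ge7$;*
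- *$\mathfrak A_{(p-2)!/2}\wr C_2$ for even $p\ge8$.*

*For all integral $\lambda$ outside a set of density zero, the image of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acting on the corresponding trees contains this group. The only proper subfields of the field of moduli of such a tree are then $\mathbb Q$ and, for even $p$, Zapponi's field $\mathbb Q\big(\sqrt{(-1)^{p/2}\prod\lambda_i}\big)$.*

*Proof.* The first assertion is a case of Theorem A. The cover is defined over $\mathbb Q$, so the second follows from Hilbert's irreducibility theorem [Se, Chapter 3]. Subfields correspond to block systems. The group $G$ has no nontrivial block system for odd $p$ and exactly one for even $p$. The latter is defined over $\mathbb Q$ by the function $\theta$ in (3.1) below. ∎

### Method

We first find all intermediate covers of $X\to R$, using the units of $X$. We then let two poles collide. This produces a subgroup of $G$ that is transitive on a small set and fixes everything else. The theory of Jordan groups then yields the alternating groups. This last step relies on the classification of finite simple groups, through Lemma 4.1(b).

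## 2. Colliding poles

Put $K=\mathbb C(R)$ and $L=\mathbb C(X)$. Let $\overline X$ be the normalization of $R$ in $L$. Let $\Omega=\Omega(b)$ be a fiber over $R^\circ$. The group $W_p=\pi_1(R^\circ)$ acts transitively on $\Omega$ and is generated by meridians $\gamma_I$ of the hyperplanes $A_I$.

Put $B_I=\sum_{i\in I}b_i$ and $d_I=B_I-1$, so that $d_I+d_{I^c}=a$. A *split* is an unordered pair $\{I,I^c\}$, which we name by either side. It is *essential* if $d_I,d_{I^c}\ge1$, that is, if neither side is a single simple pole.

We use two facts from [GT2, §2.2, Theorem 1.2 and Proposition 1.3]; see also [CP].

- **(F1)** The map $\operatorname{res}:X\to R$ is étale, and it is finite of degree $N$ over $R^\circ$.
- **(F2)** A general point of $A_I$ has $N-(d_I)_{|I|-1}(d_{I^c})_{|I^c|-1}$ preimages in $X$.

Fact (F1) also holds for two poles, with $N=1$, because the residue of $dz/(z^B(z-1)^{B'})$ at $0$ is $\pm\binom{B+B'-2}{B-1}\neq0$. By Zariski's main theorem, $X$ is open in $\overline X$. Its complement lies over the arrangement.

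### An expansion

Let $\pi$ be a partition of the poles into $q\ge2$ parts. Call a part *big* if it has at least two elements. Put $b^\pi=(B_P)_{P\in\pi}$. Write points of $X(b^\pi)$ as $\omega=c\,dz/\prod_P(z-w_P)^{B_P}$, with the first two $w_P$ equal to $0$ and $1$. Put
$$h_P(\omega)=\frac{c}{\prod_{P'\ne P}(w_P-w_{P'})^{B_{P'}}}.$$

For each big part $P$, let $U_P$ be the space of tuples $u_P=(u_i)_{i\in P}$ of distinct complex numbers whose first entry is $0$. Let $r_P(u_P)\in R_{|P|}$ be the vector of residues of
$$\eta_P=\frac{dz}{\prod_{i\in P}(z-u_i)^{b_i}}.$$
The map $u_P\mapsto\eta_P$ is an unramified cover of degree $d_P$ of the corresponding stratum. By (F1), the map $r_P$ is étale of degree $d_PN_P$, where
$$N_P=(d_P-1)_{|P|-2}.$$
Also, $r_P$ is homogeneous of degree $-d_P$.

Let $e$ be the least common multiple of the $d_P$ for the big parts. Set $z_i=w_P+\varepsilon^{e/d_P}u_i$ if $i$ lies in a big part $P$, and $z_i=w_P$ if $P=\{i\}$. Define
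$$\omega_\varepsilon=\frac{\varepsilon^e c\,dz}{\prod_i(z-z_i)^{b_i}}.$$
Its residues satisfy
$$(\lambda_i)_{i\in P}=h_P(\omega)\,r_P(u_P)+O(\varepsilon)\quad(P\text{ big}),\qquad \lambda_P=\varepsilon^e\big(\operatorname{res}_{w_P}\omega+O(\varepsilon)\big)\quad(\text{all }P).\tag{2.1}$$
The error terms are holomorphic in all variables near $\varepsilon=0$. The first formula follows by substituting $z=w_P+\varepsilon^{e/d_P}\zeta$. The second follows by integrating over a fixed small circle about $w_P$.

### The boundary divisors

The cycle types in the next lemma were found in [GT2]. We need in addition that the ramification comes from a single divisor.

**Lemma 2.1.** *Exactly one prime divisor $D_I$ of $\overline X$ above $A_I$ is disjoint from $X$. Its ramification index $e_I$ and its degree $f_I$ over $A_I$ are*
$$\begin{aligned}e_I&=a+1-b_j,& f_I&=(a-b_j)_{p-3}&&\text{if } I=\{j\},\\ e_I&=\operatorname{lcm}(d_I,d_{I^c}),& f_I&=\gcd(d_I,d_{I^c})\,N_IN_{I^c}&&\text{if } 2\le|I|\le p-2.\end{aligned}$$
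*Thus $\gamma_I$ acts as a product of $f_I$ disjoint cycles of length $e_I$, and*
$$e_If_I=(d_I)_{|I|-1}(d_{I^c})_{|I^c|-1}.\tag{2.2}$$
*There are points of $X$ over a general point of $A_I$ if and only if the split is essential.*

*Proof.* Apply the construction above with $\pi=\{I,I^c\}$ and $c=1$. The general fibers of $(\varepsilon,u)\mapsto\omega_\varepsilon$ are the orbits of the action of $e$-th roots of unity given by
$$(\varepsilon,(u_P))\mapsto(\zeta\varepsilon,(\zeta^{-e/d_P}u_P)).$$
This action is free, because the numbers $e/d_P$ have greatest common divisor $1$. The quotient is therefore smooth, with function field $L$.

By (2.1), $\operatorname{res}$ extends along the irreducible divisor $\varepsilon=0$ of the quotient. It maps this divisor dominantly to $A_I$, with degree $e^{-1}\prod_{P\text{ big}}d_PN_P$. The function $\lambda_I$ vanishes there to order $e$. This defines a divisor $D_I\subset\overline X$ with the stated invariants. It misses $X$ because poles collide along it. By (F2) and (2.2), $D_I$ and the divisors meeting $X$ account for the whole degree $N$ above $A_I$.

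Finally, $N$ counts injections from a set of size $p-2$ to a set of size $d_I+d_{I^c}$. The number (2.2) counts those that send $|I|-1$ specified elements to the first $d_I$ points, and the other elements to the remaining points. It is less than $N$ exactly when the split is essential. ∎

### Smaller covers inside the given one

Let $\widehat X\to X(b^\pi)$ be the finite étale cover given by
$$\sigma_P^{d_P}=h_P(\omega)\qquad(P\text{ big}).$$
Let $\widehat\Omega$ be its fiber over a point of $R_q^\circ$. There is a $W_q$-equivariant surjection $\widehat\Omega\to\Omega(b^\pi)$.

**Lemma 2.2.** *Let $q\ge3$.*

1. *There is a homomorphism $W_q\to W_p$ and an injection $\widehat\Omega\hookrightarrow\Omega$ equivariant for it. The homomorphism takes a meridian indexed by a set of parts to a meridian indexed by their union.*
2. *A meridian of an essential split of $b^\pi$ fixes some fiber of $\widehat\Omega\to\Omega(b^\pi)$ pointwise.*

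*Proof.* Let $Z=\{\lambda:\lambda_P=0\text{ for all }P\in\pi\}$. Identify $R$ with $Z\times R_q$ by
$$\lambda\mapsto\big((\lambda_i-\lambda_P/|P|)_{i\in P},\ (\lambda_P)_P\big).$$
A general point $\xi\in Z$ lies on $A_I$ only if $I$ is a union of parts. A small slice through $\xi$ in the direction $R_q$ therefore gives the homomorphism.

Let $\Phi_\varepsilon(\omega,u)\in Z\times R_q$ be $\operatorname{res}(\omega_\varepsilon)$ with its second component divided by $\varepsilon^e$. By (2.1), this extends holomorphically to $\varepsilon=0$, with
$$\Phi_0(\omega,u)=\big((h_P(\omega)r_P(u_P))_P,\ \operatorname{res}\omega\big).$$
The map $\Phi_0$ is étale. Choose $u_P^0$ with $r_P(u_P^0)=(\xi_i)_{i\in P}$. By homogeneity,
$$(\omega,\sigma)\mapsto(\omega,(\sigma_Pu_P^0))$$
embeds $\widehat X$ in $\Phi_0^{-1}(\{\xi\}\times R_q)$.

Take a compact deformation retract $T$ of $R_q^\circ$. By the implicit function theorem, for small $\varepsilon\neq0$ the compact covering $\widehat X|_T$ deforms to an embedded covering of $\{\xi\}\times T$ under $\Phi_\varepsilon$. For fixed $\varepsilon\ne0$, the map $(\omega,u)\mapsto\omega_\varepsilon$ is injective. So $\widehat X|_T$ embeds in the restriction of $X$ to $\{\xi\}\times\varepsilon^eT$. This proves (1).

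For (2), Lemma 2.1 gives a point of $X(b^\pi)$ over a general point of the hyperplane. The map $\widehat X\to R_q$ is étale at all points above it, so the meridian fixes the corresponding sheets. ∎

## 3. Intermediate covers

Put $\theta=1$ if $\kappa=1$. If $\kappa>1$, put
$$\theta=\prod_{i\ge3}\Big(\frac{z_2-z_i}{z_1-z_i}\Big)^{b_i/\kappa}\ \text{ if }S=\{1,2\},\qquad \theta=\frac{c^{s/2}}{\prod\limits_{\substack{i<j\\ i,j\in S}}(z_i-z_j)\prod\limits_{j\in S,\ i\notin S}(z_j-z_i)^{b_i/2}}\ \text{ if }s\ge4.\tag{3.1}$$
The residue at a simple pole is $\lambda_j=c/\prod_{i\ne j}(z_j-z_i)^{b_i}$. Hence $\theta\in L$ and $\theta^\kappa=m$, where in the two cases
$$m=-\lambda_1/\lambda_2\qquad\text{and}\qquad m=(-1)^{s/2}\prod_{j\in S}\lambda_j .$$
So $K(\theta)/K$ is cyclic of degree $\kappa$. The values of $\theta$ divide $\Omega$ into $\kappa$ *Kummer blocks* of size $M$.

**Lemma 3.1.** *If $K\subset F\subset L$ and $F/K$ is unramified along every essential $A_I$, then $F\subset K(\theta)$.*

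*Proof.* If $s=p=3$, then $N=1$ and there is nothing to prove. Otherwise the map $(\lambda_j)_{j\in S}:R^\flat\to(\mathbb C^*)^s$ induces an isomorphism on $\pi_1$. This is clear for $s<p$. For $s=p\ge4$ it is Zariski's theorem on hyperplanes in general position.

Thus $F$ is generated by fractional monomials $\prod_{j\in S}\lambda_j^{t_j}$ with $t\in(\mathbb Q/\mathbb Z)^S$. Such a monomial must be rational in $c,z_1,\dots,z_p$. Looking at the exponents of $c$ and of the $z_i-z_j$ gives, in $\mathbb Q/\mathbb Z$,
$$\sum_{j\in S}t_j=0,\qquad t_i+t_j=0\ \ (i\ne j\text{ in }S),\qquad b_it_j=0\ \ (i\notin S,\ j\in S).$$
If $s\le1$ then $t=0$. If $s=2$ then $t=(t_1,-t_1)$ with $\kappa t_1=0$. If $s\ge3$ then all $t_j$ are equal, and they are killed by $2$, by $s$, and by every $b_i$ with $i\notin S$. In each case the solutions correspond to the powers of $\theta$. ∎

**Proposition 3.2.** *For $p\ge3$, every field $F$ with $K\subset F\subsetneq L$ is contained in $K(\theta)$.*

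*Proof.* Let $Y$ be the normalization of $R$ in $F$. The fibers of $\overline X\to Y$ define a block system on $\Omega$. Call a split *active* if $Y$ ramifies over $A_I$, or equivalently if $\gamma_I$ moves some block. By Lemma 3.1 we may assume that some essential split is active. We show that $F=L$. This is clear if $N\le2$, so assume $N>2$.

Suppose $I$ is active. Any divisor of $\overline X$ above a ramified divisor of $Y$ over $A_I$ is itself ramified over $A_I$, and so equals $D_I$. It follows that:

$(*)$ $D_I$ is the only divisor above its image in $Y$, and the support of $\gamma_I$ is a union of blocks.

*Step 1: all essential splits are active.* Call two distinct splits *compatible* if they have disjoint sides $I$ and $J$. Suppose that both are essential, that $I$ is active, and that $J$ is not. Apply Lemma 2.2 to $\pi=\{I,J,(I\cup J)^c\}$.

The group $W_3$ is generated by suitable meridians $\gamma_I,\gamma_J$ and a central element. Since $\gamma_J$ preserves every block, $(*)$ shows that $W_3$ preserves the fixed set of $\gamma_I$ in $\Omega$. By Lemma 2.2(2), this set contains a whole fiber of $\widehat\Omega\to\Omega(b^\pi)$. As $W_3$ is transitive on $\Omega(b^\pi)$, it contains all of $\widehat\Omega$. But $\gamma_I$ acts on $\Omega(b^\pi)$ as a cycle of length $d_{I^c}\ge B_J\ge2$. This is a contradiction.

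It remains to see that compatibility connects all essential splits. If a pole $j$ is not simple, then $\{j\}$ is essential and compatible with every other split. If all poles are simple, then $p\ge5$ because $N>2$. Every essential split is then compatible with a two-element subset, and the two-element subsets are connected by disjointness.

*Step 2: $F=L$.* Now every $D_I$ is the only divisor above its image in $Y$. For essential splits this is $(*)$. For the others, $D_I$ is the only divisor above $A_I$.

Put $\ell=[L:F]$, and let $x$ be a unit on $X$ that is invariant under scaling of $\omega$. Its divisor on $\overline X$ is supported on the $D_I$. Therefore $x^\ell$ and $\operatorname{Norm}_{L/F}(x)$ have the same divisor. Their ratio is regular on $\overline X$ and invariant under scaling. The coefficients of its characteristic polynomial over $K$ are then scale-invariant polynomials on $R$, hence constants. So the ratio is constant, and $x^\ell\in F$.

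Apply this to $x=(z_i-z_1)/(z_2-z_1)$ and to $x-1$, for $i\ge3$. Any conjugate $x'$ of $x$ over $F$ satisfies
$$x'=\zeta x,\qquad x'-1=\zeta'(x-1)$$
for roots of unity $\zeta,\zeta'$. Since $x$ is nonconstant, $\zeta=\zeta'=1$. Thus all these functions $x$ lie in $F$. Together with $\lambda_1$ they generate $L$. ∎

In particular, if $M>1$, the stabilizer of a Kummer block acts primitively on that block. If $\kappa=1$, then $G$ is primitive.

## 4. The alternating groups

Let $\Gamma$ be a permutation group on a finite set $\Delta$. A *Jordan set* is a proper subset $O$, with $|O|\ge2$, such that some subgroup of $\Gamma$ is transitive on $O$ and fixes $\Delta\setminus O$ pointwise.

**Lemma 4.1.** *Let $\Gamma$ be primitive of degree $v$, with a Jordan set $O$. Then $\Gamma\supset\mathfrak A_v$ in each of the following cases:*

- *(a) $|O|<v/2$;*
- *(b) $|O|\le3v/5$, and $v$ is even but not a power of $2$.*

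*Proof.* Part (a) is Marggraf's theorem [W, Theorem 13.5].

For (b), we use the classification of finite primitive Jordan groups [K, Ne]. It says that one of the following holds:

- $\Delta\setminus O$ is a proper subspace of a projective or affine geometry with point set $\Delta$;
- $\Delta\setminus O$ is a block of one of the Steiner systems $S(3,6,22)$, $S(4,7,23)$, $S(5,8,24)$;
- $\Gamma$ is $(v-|O|+1)$-transitive.

Geometries over $\mathbb F_2$ are excluded by the assumption on $v$. In the other geometries and in the Steiner systems, $|\Delta\setminus O|\le v/3$, whereas here $|\Delta\setminus O|\ge2v/5$.

So $\Gamma$ is $k$-transitive with $k\ge2v/5+1$. Since $v\ge6$, we have $k\ge4$, and $k\ge6$ if $v\ge11$. The only $4$-transitive groups not containing $\mathfrak A_v$ are four Mathieu groups. They have degree at least $11$ and are not $6$-transitive. ∎

For the rest of this section and in Section 5, assume $p\ge4$ and $b\ne(1,1,1,1)$. Then $a\ge3$, $\kappa\le a/2$ and $N\ge a(a-1)$. It follows that $M\ge6$.

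**Proposition 4.2.** *$G$ contains the product $\mathfrak A_M^\kappa$ of the alternating groups of the Kummer blocks.*

*Proof.* It suffices to find a $3$-cycle in $G$. Such a cycle is supported in one Kummer block $\Delta$. The stabilizer of $\Delta$ is primitive on $\Delta$, so by Jordan's theorem [W, Theorem 13.3] it induces at least $\mathfrak A(\Delta)$. The conjugates of the $3$-cycle under this stabilizer then generate $\mathfrak A(\Delta)$, acting trivially outside $\Delta$. Transitivity gives the other blocks.

We argue by induction on $p$. Order the poles so that $b_1\le\dots\le b_p$. Apply Lemma 2.2 to the partition whose only big part is $\{1,2\}$. Put
$$b'=(b_1+b_2,b_3,\dots,b_p),\qquad d=b_1+b_2-1,\qquad d'=a-d\ge2 .$$
We obtain a $W_{p-1}$-invariant set $O=\widehat\Omega\subset\Omega$ with a $d$-to-one equivariant map to $\Omega(b')$.

Let $\gamma\in W_{p-1}$ be a meridian indexed by the merged pole. By (2.2), it moves $(d')_{p-3}$ points of $\Omega(b')$. Hence it moves at least $d\,(d')_{p-3}$ points of $O$. On $\Omega$ it acts as $\gamma_{\{1,2\}}$, which by (2.2) moves exactly $d\,(d')_{p-3}$ points. So $\gamma$ fixes $\Omega\setminus O$ pointwise.

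Let $H$ be the normal closure of $\gamma$ in $W_{p-1}$. Since $O$ is invariant,
$$H\text{ fixes }\Omega\setminus O\text{ pointwise.}\tag{4.1}$$

*Case 1: $s\le1$.* Then $b'$ has no simple pole, and $G(b')$ is primitive by Proposition 3.2. The image of $H$ in $G(b')$ is a nontrivial normal subgroup, so it is transitive.

We claim that $H$ is transitive on $O$. The deck group $C_d$ of $\widehat X\to X(b')$ commutes with $W_{p-1}$. It permutes the $H$-orbits in $O$ transitively, because $H$ is transitive on $\Omega(b')$.

All splits of $b'$ are essential. By Lemma 2.2(2), each meridian of $W_{p-1}$ fixes a point of $O$, and hence preserves one $H$-orbit. As it commutes with $C_d$, it preserves all of them. Thus $W_{p-1}$ preserves every $H$-orbit.

On the other hand, $\widehat X$ is irreducible, since its equation $\sigma^d=h_{\{1,2\}}(\omega)$ can be solved for $c$. So $W_{p-1}$ is transitive on $O$, which proves the claim.

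We have
$$\frac{|O|}{N}=\frac{d}{a+3-p}=\frac{1+x}{1+y},\qquad x=b_1+b_2-2,\quad y=\sum_i(b_i-1).$$
If $x=1$, then $y\ge3$. If $x\ge2$, then $y\ge2x$. In both cases $|O|\le3N/5$. By (4.1), $O$ is a Jordan set of the primitive group $G$. Since $a(a-1)$ divides $N$ and $a\geq3$, Lemma 4.1(b) gives $G\supset\mathfrak A_N$.

*Case 2: $s\ge2$ and $p=4$.* Here $\gamma$ acts on $\Omega$ as a single cycle of length $a-1$. The field $K(\theta)$ is unramified along $A_{\{1,2\}}$, so this cycle lies in one Kummer block $\Delta$. Its support is a Jordan set for the primitive group induced on $\Delta$, which has degree $M=(a-1)(a/\kappa)$.

If $a/\kappa\ge3$, apply Lemma 4.1(a). If $a/\kappa=2$, then $a-1\ge3$ is odd, and Lemma 4.1(b) applies. So the induced group contains $\mathfrak A(\Delta)$. The normal closure of $\gamma$ in the stabilizer of $\Delta$ is nontrivial and supported on $\Delta$. It therefore contains $\mathfrak A(\Delta)$, and hence a $3$-cycle.

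*Case 3: $s\ge2$ and $p\ge5$.* Now $d=1$ and $O=\Omega(b')$. The induction hypothesis applies to $b'$, which has an entry equal to $2$.

The merged pole is not simple, so $\gamma$ preserves every Kummer block of $\Omega(b')$. It acts nontrivially on one of them, say $\Delta'$. Its commutators with $\mathfrak A(\Delta')\subset G(b')$ lie in $\mathfrak A(\Delta')$ and are not all trivial. Since $\mathfrak A(\Delta')$ is simple, the image of $H$ in $G(b')$ contains $\mathfrak A(\Delta')$. By (4.1), $G$ contains a $3$-cycle. ∎

## 5. Signs, and the proof of Theorem A

By Proposition 4.2, $G$ is the full preimage in $\mathfrak S_M\wr C_\kappa$ of
$$Q=G/\mathfrak A_M^\kappa\subset\mathbb F_2^\kappa\rtimes C_\kappa .$$
The group $Q$ surjects onto $C_\kappa$. Put $V=Q\cap\mathbb F_2^\kappa$ and $\mathbf 1=(1,\dots,1)$.

### Total signs

The parity of $\gamma_I$ on $\Omega$ is that of $f_I(e_I-1)$.

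For $I=\{j\}$ this number is $(a-b_j)_{p-3}\,(a-b_j)$. It is odd exactly when $p=4$ and $a-b_j$ is odd.

For $2\le|I|\le p-2$ it is
$$N_IN_{I^c}\big(d_Id_{I^c}-\gcd(d_I,d_{I^c})\big).$$
The last factor is odd exactly when $a$ is odd. Moreover,
$$N_I\text{ is odd}\iff |I|=2,\ \text{ or }\ |I|=3\text{ and }d_I\text{ is even}.\tag{5.1}$$
If $p=5$ and $a$ is odd, we obtain an odd meridian by letting $I^c$ consist of two poles whose orders have the same parity. If $p\ge6$, an odd meridian would need $d_I$ and $d_{I^c}$ both even and $a$ odd, which is impossible. Therefore
$$G\not\subset\mathfrak A_N\iff(p=4\text{ and some }b_i\text{ is odd})\ \text{ or }\ (p=5\text{ and }a\text{ is odd}).\tag{5.2}$$
This proves Theorem A for $\kappa=1$. From now on $\kappa>1$, and poles $1$ and $2$ are simple.

### The split $\{1,2\}$ when $s=2$

The cover $\theta^\kappa=-\lambda_1/\lambda_2$ splits completely over $A_{\{1,2\}}$. Since $D_{\{1,2\}}$ is irreducible, $\gamma_{\{1,2\}}$ is supported in a single Kummer block.

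By the formulas above, this meridian is odd exactly when $a$ is odd and $p\le5$. In that case its conjugates give $V=\mathbb F_2^\kappa$. As $\kappa>1$ and odd $a$ force $s=2$, this proves part (1).

We now exclude the case of part (1). Then this meridian maps trivially to $Q$.

### The other essential splits

Two forms $\lambda_i,\lambda_j$ with $i\neq j$ in $S$ are proportional on an essential $A_I$ only if $\{i,j\}$ is a side of the split. So for every remaining essential split, $m|_{A_I}$ has a simple zero or pole. The preimage of $A_I$ in the Kummer cover is therefore irreducible.

It follows that the decomposition group, which centralizes $\gamma_I$, is transitive on the Kummer blocks. Hence $\gamma_I$ has the same cycle type on each block. Its image in $Q$ is $\epsilon_I\mathbf 1$, where
$$\epsilon_I\equiv(f_I/\kappa)(e_I-1)\pmod 2 .$$
Let $V_0\subset\{0,\mathbf 1\}$ be the group generated by these images.

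### Simple poles

For $j\in S$, the meridian $\gamma_{\{j\}}$ permutes the Kummer blocks cyclically and has $N/a$ cycles of length $a$. Its $\kappa$-th power thus maps to $\epsilon\mathbf 1$, where
$$\epsilon\equiv(a-1)_{p-3}\,(a/\kappa-1)\pmod 2 .$$
So $\epsilon=1$ exactly when $p=4$ and $a/\kappa$ is even. We claim that
$$Q=\langle V_0,\gamma_{\{1\}}\rangle,\qquad\text{and hence}\qquad V=V_0+\langle\epsilon\mathbf 1\rangle.\tag{5.3}$$

Suppose $s=2$. Then $Q/V_0$ is a quotient of $\pi_1(R^\flat)=\mathbb Z^2$. The scaling loop, of class $(1,1)$, acts trivially on $\Omega$. This gives (5.3).

Suppose $s\ge4$. Then $\kappa=2$, $p\ge5$ and $\epsilon=0$. Each $\gamma_{\{j\}}$ with $j\in S$ maps to one of the two involutions $\tau$ and $\mathbf 1\tau$. In particular $Q$ is abelian, so the image depends only on $j$. Permuting the labels of the simple poles gives automorphisms of the map $X\to R$, and $\mathfrak A_M^2$ is the subgroup generated by the $3$-cycles of $G$. So the relation "$\gamma_{\{i\}}$ and $\gamma_{\{j\}}$ have the same image in $Q$" is invariant under all permutations of $S$. It holds for some pair of distinct poles, hence for every pair. This gives (5.3).

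The image of $\gamma_{\{1\}}$ is conjugate to that of $t^\epsilon\tau$, for a suitable numbering of the blocks. If $\epsilon=1$ and $\kappa$ is odd, multiplying it by $\mathbf 1\in V$ gives a conjugate of $\tau$. So the twisted generator $t\tau$ is needed only when $p=4$ and both $\kappa$ and $a/\kappa$ are even. It remains to decide when $V\ne0$.

### Evaluation

Suppose $\kappa$ is odd. Then $V\ne0$ if and only if $G$ contains an odd permutation. By (5.2), and since part (1) is excluded, this happens exactly when $p=4$.

Suppose $\kappa$ is even. Then $a$ and all orders of non-simple poles are even. For an essential split, $e_I$ is even only if each side has at least two elements and contains an odd number of simple poles. In that case $\kappa$ divides both $d_I$ and $d_{I^c}$, and (5.1) gives
$$\epsilon_I=1\iff|I|\le3,\quad|I^c|\le3,\quad\text{and }\gcd(d_I,d_{I^c})/\kappa\text{ is odd}.$$

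- If $p\ge7$, there is no such split.
- If $s\ge4$ and $p\in\{5,6\}$, take $I$ to be three simple poles.
- If $s=2$ and $p\in\{4,5\}$, take $I=\{1,j\}$ with $j\notin S$ and $b_j/\kappa$ odd.
- If $s=2$ and $p=6$, the candidates are $I=\{1,i,j\}$ with $i,j\notin S$. One of them works exactly when some $(b_i+b_j)/\kappa$ is odd. The four numbers $b_i/\kappa$ have greatest common divisor $1$, so this means that one of them is even.

These are exactly the cases listed in part (2). In all remaining cases $V=0$, which gives part (3). ∎

## 6. Proof of Theorem B

We keep the notation $a=\sum b_i-2$ and $X=X(b)$. Thus $\sum a_i=a+2g$.

Let $\overline{\mathcal C}$ be the closure of $\mathcal C$ in the unprojectivized moduli space of multi-scale differentials. We use the following properties of this space [BCGGM].

- It is a smooth orbifold with normal crossing boundary, and its projectivization is compact.
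- The map $\operatorname{res}$ extends holomorphically. Poles below the top level have limiting residue zero.
- There is no global residue condition if every top-level component carries a marked pole and there is one component on each lower level.
- If the lower level of a two-level differential has only zero residues, it can be plumbed without changing any residue. See also [GT1, §2.2].

Let $F$ be the algebraic closure of $K$ in the function field of $\mathcal C$, and let $Y$ be the normalization of $R$ in $F$. By normality, $\operatorname{res}$ lifts to a map $\rho:\overline{\mathcal C}\to Y$. The general fiber of $\rho|_{\mathcal C}$ is connected. So $\mathcal F_\lambda$ has $k=[F:K]$ components for general $\lambda$. By the local triviality theorem of [CMST], the same holds for all $\lambda\in R^\circ$.

Since $Y\to R$ is finite,
$$\rho\text{ is constant on every connected set on which }\operatorname{res}\text{ is constant.}\tag{6.1}$$

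### Step 1: $F\subset L$

Fix $\eta\in\mathcal H_g(a_1,\dots,a_n,-a-2)$. Attaching its pole to the zero of $\omega\in X$ gives a two-level differential $(\omega,\eta)$. We claim that $\eta$ can be chosen so that this connected family lies in $\overline{\mathcal C}$.

In genus zero the stratum is connected. For $g\ge1$ we use Boissy's classification [B, Theorems 1.1 and 1.2]. As $p\ge3$, there is no hyperelliptic component, and the unlabelled stratum has the following components.

- For $g=1$, they are indexed by the rotation number, a common divisor of all the orders.
- For $g\ge2$ with all orders even, they are indexed by spin parity.
- In all other cases the unlabelled stratum is connected.

In the first case, a smoothing of $(\omega,\eta)$ has rotation number $\gcd(\operatorname{rot}\eta,b_1,\dots,b_p)$. In the second case it has the parity of $\eta$. By the same classification, $\eta$ can be given any of the required invariants, since $a+2>\max(2,b_1)$. Relabelling preserves the form of these boundary points, so the claim also holds for labelled components.

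The map $\omega\mapsto\rho(\omega,\eta)$ commutes with the maps to $R$. Over a Zariski open subset of $R$ it is a morphism of connected finite coverings. It therefore gives an inclusion $F\subset L$ and extends to a finite surjection $\phi:\overline X\to Y$.

### Step 2: $F\subset K(\theta)$

We show that $\rho(\mathcal C)$ contains $\phi(X)$, and also the image of a general point of each essential $D_I$. The first statement follows from plumbing and (6.1), since $\eta$ has zero residue.

A general point $x\in D_I$ is the limit of a family $\omega_\varepsilon$ as in Lemma 2.1. Along a subsequence, $(\omega_\varepsilon,\eta)$ converges to a three-level differential $y\in\overline{\mathcal C}$ with $\rho(y)=\phi(x)$. Its top level consists of the $\eta_P$ for the big parts $P\in\{I,I^c\}$. Its middle level lies in $\mathcal H_0(a,-B_I,-B_{I^c})$, and its bottom level is $\eta$.

Let $\mathcal T$ be the space of two-level differentials with the same top level as $y$ and with bottom level in
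$$\mathcal H'=\mathcal H_g(a_1,\dots,a_n,-B_I,-B_{I^c}).$$
Smoothing only the lowest node shows that $y$ lies in the closure of a connected component $\mathcal T_0$ of $\mathcal T$. There is no global residue condition. So $\mathcal T$ is a finite covering of $\mathbb P\mathcal H'$, given by the choice of a class of prong-matchings. Hence $\mathcal T_0$ surjects onto a component of $\mathbb P\mathcal H'$.

The split is essential, so $B_I,B_{I^c}\ge2$. By [GT1, Theorems 1.1 and 1.2], every component of $\mathcal H'$ then contains a differential with zero residues. Indeed, the only exception for two non-simple poles is $(g,n)=(0,1)$.

So $\mathcal T_0$ contains a point that can be plumbed into $\mathcal C$ without changing residues. Since $\operatorname{res}$ is constant on the closure of $\mathcal T_0$, (6.1) gives $\phi(x)\in\rho(\mathcal C)$.

Let $Y^\flat$ be the preimage of $R^\flat$ in $Y$. We have shown that
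$$Y^\flat\setminus\rho(\mathcal C)\text{ has codimension at least two.}\tag{6.2}$$
The map $\operatorname{res}|_{\mathcal C}$ is a submersion, being linear and surjective in period coordinates. So $Y\to R$ has a local holomorphic section through each point of $\rho(\mathcal C)$. As $Y$ is normal, it is étale at such points. By (6.2) and purity of the branch locus, $Y^\flat\to R^\flat$ is an unramified covering. Lemma 3.1 now gives $F\subset K(\theta)$.

### Step 3: the upper bound in part (1)

Let $g\ge1$ and suppose $k>1$. Then $k$ divides $\kappa$, we have $s\ge2$, and $m$ is a $k$-th power on $\mathcal C$. The unlabelled stratum is connected, because there is a simple pole and $p\ge3$. Relabelling replaces $m$ by $m^{\pm1}$. So $m$ is a $k$-th power on every component of the labelled stratum.

Consider a two-level differential with one node, at which the top differential vanishes to order $\nu-1$. Suppose that the simple pole $1$ is the only marked pole on the bottom level. In a smoothing with parameter $t$, the bottom level is scaled by $t^\nu$. Thus $\lambda_1$, and hence $m$, vanishes to order $\nu$. It follows that $k$ divides $\nu$.

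We apply this to two degenerations. All the strata involved are nonempty [B].

- With bottom level in $\mathcal H_0(a_i,-1,-a_i-1)$ and top level of genus $g$, we get $k\mid a_i$.
- With bottom level in $\mathcal H_{g-1}(a_1,\dots,a_n,-1,-a-3)$ and top level in $\mathcal H_1(a+1,-b_2,\dots,-b_p)$, we get $k\mid a+2$.

Since $k\mid\kappa\mid a$, we conclude that $k=2$, and that all zeros and all non-simple poles have even order.

### Step 4: the lower bound in part (1)

Suppose that $s>0$ and that all zeros and all non-simple poles have even order. Then $s$ is even. We adapt Mumford's argument on theta characteristics [Mu].

Write $\operatorname{div}\omega=2D-P$, where $P=\sum_{j\in S}p_j$ is the sum of the simple poles. The divisor $D$ is disjoint from $P$ and has degree $g-1+s/2$. Let $U\subset\mathbb C^S$ be the image of the evaluation map
$$H^0(\mathcal O(D))\to\mathbb C^S,\qquad f\mapsto(f(p_j))_{j\in S}.$$
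By Serre duality and Riemann–Roch,
$$\dim U=h^0(D)-h^0(D-P)=h^0(D)-h^1(D)=s/2 .$$

For $f,f'\in H^0(\mathcal O(D))$, the differential $ff'\omega$ has at most simple poles, all in $P$. By the residue theorem, $U$ is totally isotropic for the quadratic form $\sum_{j\in S}\lambda_jx_j^2$.

The subspace $U$ depends algebraically on the point of $\mathcal C$. So this form is hyperbolic over the function field of $\mathcal C$, and $(-1)^{s/2}\prod_{j\in S}\lambda_j$ is a square in that field. It is not a square in $K$, since $p\ge3$. Thus $k\geq 2$, and with Step 3 this proves part (1).

### Step 5: part (2)

We follow the argument of Nori [No, Lemma 1.5]. Choose a nonempty Zariski open set $Y_0\subset Y^\flat$ over which $\rho|_{\mathcal C}$ is a bundle of orbifolds with connected fiber $\mathcal F$. Put $\mathcal C_0=\mathcal C\cap\rho^{-1}(Y_0)$. Then $\pi_1(\mathcal C_0)$ surjects onto $\pi_1(\mathcal C)$, and
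$$\pi_1(\mathcal F)\to\pi_1(\mathcal C_0)\to\pi_1(Y_0)\to1$$
is exact.

The kernel of $\pi_1(Y_0)\to\pi_1(Y^\flat)$ is normally generated by meridians of the divisors in $Y^\flat\setminus Y_0$. By (6.2), and because $\rho|_{\mathcal C}$ is a submersion, each such meridian lifts to a loop in $\mathcal C_0$ that is contractible in $\mathcal C$.

Any class in the kernel of $\pi_1(\mathcal C)\to\pi_1(Y^\flat)$ can therefore be represented by a loop in $\mathcal C_0$ that is trivial in $\pi_1(Y_0)$. Such a loop comes from $\pi_1(\mathcal F)$. Finally, $\pi_1(Y^\flat)\to\pi_1(R^\flat)$ is injective, because $Y^\flat\to R^\flat$ is a covering. This proves part (2). ∎
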